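\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\X{\mathfrak{X}}
\def\U{\mathfrak{U}}
\def\M{\mathfrak{M}}
\def\B{\widetilde{\mathfrak{B}}}
\def\tM{\widetilde{M}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Frac{\operatorname{Frac}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\val{\operatorname{val}}
\def\sh{\mathrm{sh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{DEFIN}[THM]{Definition}

\begin{document}
\title[Toric principal bundles over a valuation ring]{Toric principal bundles over an arbitrary valuation ring and Bruhat--Tits buildings}
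\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh, Manon and Tsvelikhovskiy classified toric vector bundles over a discrete valuation ring by piecewise linear maps to the building of $\GL_r$. We classify all toric principal $G$-bundles, for every smooth affine group scheme $G$ over every valuation ring. For reductive $G$ we also find the exact condition under which the framed bundles are classified by piecewise linear maps to the building of $G$ over the ground field. It holds whenever $G$ is split or the ring is Henselian. In particular, the classification of toric vector bundles holds for valuations of any rank, discrete or not.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Equivariant bundles on toric varieties are among the few bundles in higher dimension that can be listed completely. Klyachko \cite{Kly} described toric vector bundles over a field by filtrations. For principal bundles over a field there is the Tannakian description of Biswas, Dey and Poddar \cite{BDP}, and the description of Kaveh and Manon \cite{KM} by piecewise linear maps to the cone over the Tits building. Toric Deligne--Mumford stacks are treated in \cite{AGP}.

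Toric schemes over a valuation ring $\O$ are degenerations of toric varieties. They were introduced by Mumford \cite{KKMS} for discrete valuations, by Gubler \cite{Gub} in rank one, and by Foster and Ranganathan \cite{FR} in higher rank. When $\O$ is a discrete valuation ring, Kaveh, Manon and Tsvelikhovskiy \cite{KMT} showed that toric vector bundles correspond to graded piecewise linear maps to the Bruhat--Tits building of $\GL_r$. This was applied to complexity-one $T$-varieties in \cite{DGKM}. The case of higher local fields is proposed in \cite{KMT}.

We remove the restrictions on the ring and on the group. To our knowledge, the results are new already for general split reductive groups over a discrete valuation ring, and for $\GL_r$ over a non-discrete one.

Let $\O$ be any valuation ring, with fraction field $K$, residue field $k$ and surjective valuation $\val:K^\times\to\Gamma$. Fix a nonzero totally ordered $\Q$-vector space $\Lambda\supset\Gamma$. A \emph{level} is an order-preserving homomorphism $m:\Gamma\to\Lambda$, not necessarily injective. We write $1$ for the inclusion. If $0\ne\Gamma\subset\Lambda=\R$, the levels are just the real numbers $m\geq0$.

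Let $T$ be a split torus with character lattice $M$. A fan $\Sigma$ consists of cones of pairs $(x,m)$, where $x\in N_\Lambda=\Hom(M,\Lambda)$ and $m$ is a level (Section \ref{sec-fans}). It defines a toric scheme $\X_\Sigma$ with charts $\U_\sigma=\Spec R_\sigma$, where $R_\sigma\subset K[M]$, and with base point $x_0=1\in T(K)$. The ring $\O_\sigma=R_\sigma\cap K$ is a valuation ring containing $\O$.

Let $G$ be a smooth affine group scheme over $\O$. A \emph{toric principal $G$-bundle} is a right $G$-torsor $P$ on $\X_\Sigma$ with a lift of the $T$-action that commutes with $G$. A \emph{framing} is a $K$-point of $P_{x_0}$.

Let $L=K[\Lambda]$ be the group algebra, with basis $z^\lambda$. For a level $m$ put
\[
L_m=\Big\{\sum a_\lambda z^\lambda \ \Big|\ m(\val a_\lambda)+\lambda\geq0\text{ whenever }a_\lambda\neq0\Big\},\qquad \O_m=L_m\cap K.
\]
For $x\in N_\Lambda$, let $z^x\in T(L)$ be the point $\chi^u\mapsto z^{\langle u,x\rangle}$. We use the same notation for other split tori.

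\begin{DEFIN}\label{def-main}
Let $E$ be a $G$-torsor over $K$. We define $\B_m(E)\subset E(L)/G(L_m)$ to be the set of cosets
\[
[e,\varphi](x,m)=e\,\varphi(z^{-x})\,G(L_m),
\]
where $e\in E(K)$, $\varphi:T'\to G$ is a homomorphism over $\O_m$ from a split torus, and $x\in X_*(T')\otimes\Lambda$. The \emph{total building} is $\B(E)=\bigsqcup_m\B_m(E)$. For the trivial torsor we write $\B(G)$.

A map $\Phi:|\Sigma|\to\B(E)$ is an \emph{integral graded piecewise linear map} if on each cone $\sigma\in\Sigma$ it equals $[e_\sigma,\varphi_\sigma]$ for some $e_\sigma\in E(K)$ and some homomorphism $\varphi_\sigma:T\to G$ over $\O_\sigma$.
\end{DEFIN}

For $\GL_r$ over a discrete valuation ring these are the maps of \cite{KMT}. If $0\neq\Gamma\subset\Lambda=\R$ and $G$ is reductive, with $G$ split or $\O$ Henselian, then $\B_1(G)$ is the extended Bruhat--Tits building of $G_K$. See Section \ref{sec-compare}, which also covers split groups in higher rank. For other groups we make no claim about the building axioms.

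We say that a reductive $\O$-group $G$ has \emph{constant rank} if it contains a split torus $S$ such that $S_k$ is a maximal split torus of $G_k$.

\begin{THM}[Main theorem, framed case]\label{th-A}
Let $G$ be a reductive group scheme over a valuation ring $\O$.
\begin{itemize}
\item[(a)] Suppose $G$ has constant rank, which is the case if $G$ is split or $\O$ is Henselian. Then, for every fan $\Sigma$, there is a natural bijection between isomorphism classes of framed toric principal $G$-bundles on $\X_\Sigma$ and integral graded piecewise linear maps $|\Sigma|\to\B(G)$. Restricting a bundle to the generic fiber corresponds to restricting the map to level $0$.
\item[(b)] If $G$ does not have constant rank, then some affine toric scheme over $\O$ carries a framed toric principal $G$-bundle that does not arise from such a map.
\end{itemize}
\end{THM}

To treat all groups and all bundles, extend $\val$ to a separable closure $K^s$. For a level $m$, let $\Gal_m\subset\Gal(K^s/K)$ be the decomposition group of the valuation $m\circ\val$. It acts on $\B_m(E_{K^s})$.

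Each cone $\sigma$ determines a field $K_\sigma\subset K^s$, which is independent of $G$. Let $K'_\sigma\subset K^s$ be the fraction field of the strict henselization of $\O_\sigma$ given by our extension of $\val$. Let $p$ be the characteristic exponent of the residue field of $\O_\sigma$. Put
\[
K_\sigma=K'_\sigma\big(a^{1/d}\ \big|\ \gcd(d,p)=1\text{ and }a\chi^{du}\in R_\sigma^\times\text{ for some }u\in M\big).
\]
This is a finite tame extension of $K'_\sigma$.

\begin{THM}[Main theorem, general case]\label{th-B}
Let $G$ be a smooth affine group scheme over a valuation ring $\O$, and let $\Sigma$ be a fan. The groupoid of toric principal $G$-bundles on $\X_\Sigma$ is equivalent to the groupoid of pairs $(E,\Phi)$, where $E$ is a $G$-torsor over $K$ and $\Phi:|\Sigma|\to\B(E_{K^s})$ is an integral graded piecewise linear map such that:
\begin{itemize}
\item[(i)] $\Phi(x,m)$ is fixed by $\Gal_m$, for every $(x,m)\in|\Sigma|$;
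\item[(ii)] for every $\sigma\in\Sigma$, the pair $(e_\sigma,\varphi_\sigma)$ can be chosen to be defined over $K_\sigma$.
\end{itemize}
An isomorphism of pairs is an isomorphism of torsors carrying one map to the other.
\end{THM}

Theorem \ref{th-B} applies, for example, to parahoric group schemes and to disconnected groups. The field $K_\sigma$ cannot be replaced by $K'_\sigma$, even for $\operatorname{PGL}_2$ (Example \ref{ex-quat}). For $\GL_r$ the points of the building are additive norms, and we also recover the non-invertible morphisms.

\begin{COR}\label{cor-C}
Over any valuation ring, the category of toric vector bundles on $\X_\Sigma$ is equivalent to the category of integral graded piecewise linear maps from $|\Sigma|$ to the $\Lambda$-valued additive norms on finite dimensional $K$-vector spaces $W$. A morphism $\Phi\to\Phi'$ is a linear map $F:W\to W'$ with $\Phi(y)(w)\le\Phi'(y)(Fw)$ for all $y\in|\Sigma|$ and $w\in W$.
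\end{COR}

As in \cite{Kly,KM,KMT}, we trivialize on each chart and compare transition functions. For vector bundles the first step follows from Nakayama's lemma. For other groups it can fail, and most of our work lies there. The main point for Theorem \ref{th-A} is to avoid a Henselian hypothesis. We first trivialize over a graded valuation ring containing $R_\sigma$. We then shrink that ring to $R_\sigma$ in finitely many steps, chosen so that the obstruction at each step lies in a unipotent group. Section \ref{sec-split} gives a criterion for equivariant splitting.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $N=\Hom(M,\Z)$ and $\tM=M\times\Gamma$.
\item A \emph{monomial} is an element $a\chi^u\in K[M]$ with $a\ne0$. Its \emph{exponent} is $(u,\val a)\in\tM$.
\item $\O^{\sh}$ is a strict henselization of $\O$. It is a valuation ring with value group $\Gamma$ \cite[Section 0ASF]{Stacks}.
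\item Reductive groups have connected fibers. ``Toric bundle'' means toric principal bundle.
\end{itemize}

\section{Preliminaries on toric schemes over a valuation ring}

\subsection{Toric rings}
Let $C\subset\tM$ be a saturated submonoid that contains $0\times\Gamma_{\geq0}$ and generates $\tM$. The monomials with exponent in $C$ span an $M$-graded $\O$-algebra $R=\bigoplus_uR_u$, which we call a \emph{toric ring}. The ring $R_0$ is a valuation ring containing $\O$, and $R$ is also a toric ring over $R_0$. Inverting the monomials of $R$ gives $K[M]$. Hence $T_K$ is schematically dense in $\Spec R$, and remains so after flat base change. We refer to this fact as \emph{density}.

The non-invertible monomials span a graded ideal $\M_R$, which contains every proper graded ideal. We call $\Spec R/\M_R$ the \emph{closed orbit}. Let $M_R\subset M$ be the group of degrees of invertible monomials. Over the residue field of $R_0$, the closed orbit is isomorphic to $T/D$, where $D\subset T$ has character group $M/M_R$. An invariant open subset containing the closed orbit is all of $\Spec R$. By the graded Nakayama lemma, every finite projective graded $R$-module has a homogeneous basis.

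We call $R$ \emph{valuative} if $C\cup-C=\tM$. In that case $\tM/(C\cap-C)$ is totally ordered. Taking the least value of the exponents of the terms defines a Gauss valuation on $K[M]$, and so on its fraction field $K(M)$. If $A\subset K(M)$ is the valuation ring, then $R=A\cap K[M]$ and the residue field of $A$ is $\Frac(R/\M_R)$.

\begin{lemma}\label{lem-overring}
Let $R$ be a toric ring.
\begin{itemize}
\item[(a)] Some valuative toric ring $V\supset R$ has the same invertible monomials as $R$. All toric rings between $R$ and $V$ then have the same degree zero part and the same closed orbit.
\item[(b)] For each $u\in M$, some valuative toric ring $V\supset R$ has $V_u=R_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $C$ is saturated, the partially ordered group $\tM/(C\cap-C)$ is torsion free. Its order therefore extends to a total order, which defines $V$. The second assertion holds because a valuation ring of $K$ is determined by its units, and $R/\M_R$ is spanned by invertible monomials.

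(b) Let $F=(\{u\}\times\Gamma)\setminus C$. By saturation and Zorn's lemma, there is a convex cone $C'\supset C$ in $\tM\otimes\Q$ that is maximal among those disjoint from $F$. Suppose $w,-w\notin C'$. Then there are $\ell,\ell'\in F$, $c,c'\in C'$ and positive rationals $a,a'$ with $\ell=c+aw$ and $\ell'=c'-a'w$. By symmetry we may assume $\ell'-\ell\in0\times\Gamma_{\geq0}$. Then
\[
(a+a')\ell'=a'(\ell'-\ell)+a'c+ac'\in C',
\]
a contradiction. So $C'\cap\tM$ defines the required ring.
\end{proof}

\subsection{Cones and fans}\label{sec-fans}
We adapt the constructions of \cite{KKMS,Gub,FR} to an arbitrary value group. For $y=(x,m)$ and $\ell=(u,\gamma)\in\tM$, put $\langle\ell,y\rangle=\langle u,x\rangle+m(\gamma)$. Let $V_y$ be the valuative toric ring of the monoid $\{\ell\mid\langle\ell,y\rangle\geq0\}$. Its degree zero part is $\O_m$.

A \emph{cone} $\sigma$ is a set of pairs $y$ cut out by finitely many inequalities $\langle\ell_i,y\rangle\geq0$. Let $\sigma^\vee\subset\tM$ consist of the elements that are nonnegative on $\sigma$. We always require $\sigma$ to be \emph{strictly convex}, meaning that $\sigma^\vee$ generates $\tM$. The toric ring of $\sigma^\vee$ is
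\begin{equation}\label{eq-intersect}
R_\sigma=\bigcap_{y\in\sigma}V_y.
\end{equation}
A \emph{face} of $\sigma$ is the zero set in $\sigma$ of some $\ell_0\in\sigma^\vee$.

\begin{lemma}\label{lem-farkas}
Let $F$ be either $\Z_{\geq0}\ell_0$ with $\ell_0\in\sigma^\vee$, or $0\times(\Gamma_0)_{\geq0}$ with $\Gamma_0\subset\Gamma$ a convex subgroup. If $\ell\in\tM$ is nonnegative at every point of $\sigma$ where $F$ vanishes, then $\ell\in\sigma^\vee-F$.
\end{lemma}

\begin{proof}
The monoid $\sigma^\vee-F$ is saturated, because $n\ell+f\in\sigma^\vee$ with $f\in F$ implies $n(\ell+f)\in\sigma^\vee$. Suppose it does not contain $\ell$. Lemma \ref{lem-overring}(b) gives a homomorphism $w$ from $\tM$ to a totally ordered $\Q$-vector space $\Lambda'$ that is nonnegative on $\sigma^\vee-F$ and negative at $\ell$.

The span $\Gamma'$ of $w(0\times\Gamma)$ is an ordered quotient of $\Gamma\otimes\Q$. Any linear section of this quotient preserves the order, and so embeds $\Gamma'$ in $\Lambda$. Let $m:\Gamma\to\Gamma'\to\Lambda$ be the resulting level. In the second case it kills $\Gamma_0$.

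Consider the conditions on $x$ that $(x,m)\in\sigma$, that $\langle\ell,(x,m)\rangle<0$, and, in the first case, that $\ell_0$ vanishes at $(x,m)$. They form a finite system of linear inequalities with integer coefficients and constants in $\Gamma'$. This system has the solution $w|_M$ over $\Lambda'$. By Fourier--Motzkin elimination it has a solution over every nonzero totally ordered $\Q$-vector space containing $\Gamma'$, in particular over $\Lambda$. This contradicts the hypothesis.
\end{proof}

By the first case, the ring of a face is obtained from $R_\sigma$ by inverting one monomial. A \emph{fan} $\Sigma$ is a nonempty set of cones, any two of which meet in a common face belonging to $\Sigma$. Its support $|\Sigma|$ is their union. The schemes $\U_\sigma=\Spec R_\sigma$ glue to the \emph{toric scheme} $\X_\Sigma$. By the second case with $\Gamma_0=\Gamma$, its generic fiber is given by the level $0$ parts of the cones.

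Levels extend uniquely to $\Gamma\otimes\Q$. So $\Sigma$ is also a fan over every algebraic valued extension of $K$.

\section{Buildings over a valuation ring}

\subsection{Equality of points}
The following lemma links Definition \ref{def-main} to the rings $V_y$. We write $t\in T(K[M])$ for the tautological point.

\begin{lemma}\label{lem-key}
Let $y=(x,m)$.
\begin{itemize}
\item[(a)] Let $Y$ be an affine $\O_m$-scheme with a $T$-action, and let $\xi\in Y(K)$. Then $t\xi\in Y(V_y)$ if and only if $z^x\xi\in Y(L_m)$.
\item[(b)] Let $\varphi,\varphi':T\to G$ be homomorphisms over $\O_m$, and let $g\in G(K)$. Then $[e,\varphi](y)=[eg,\varphi'](y)$ if and only if $\varphi(t)g\varphi'(t)^{-1}\in G(V_y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinate ring of $Y$ is spanned by homogeneous functions. If $f$ has degree $u$, then $f(t\xi)=f(\xi)\chi^u$ and $f(z^x\xi)=f(\xi)z^{\langle u,x\rangle}$. The first lies in $V_y$ exactly when the second lies in $L_m$. This proves (a). For (b), apply (a) to $G$ with the action $t\cdot g=\varphi(t)g\varphi'(t)^{-1}$.
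\end{proof}

\subsection{Reductive groups of constant rank}\label{sec-rank}
For a split torus $T'$ and a smooth affine group $G$, the functor $\underline{\Hom}(T',G)$ is a smooth scheme \cite[XI, 4.2]{SGA3}. A homomorphism $T'\to G$ over $\O$ that is a closed immersion over $k$ is a closed immersion. Indeed, the image of $\O[G]$ in $\O[T']$ is graded, and each graded piece is an ideal of $\O$ mapping onto $k$. It follows that every reductive group over a Henselian $\O$ has constant rank.

Recall that a reductive group is \emph{anisotropic} if it contains no copy of $\mathbb{G}_m$.

\begin{lemma}\label{lem-aniso}
Let $H$ be a reductive group over a valuation ring $A$, with anisotropic special fiber.
\begin{itemize}
\item[(a)] All fibers of $H$ are anisotropic, and they remain so over rational function fields.
\item[(b)] Every $H$-torsor $Y$ over $A$ satisfies $Y(A)=Y(\Frac A)$.
\end{itemize}
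\end{lemma}

\begin{proof}
(a) Suppose the fiber at a prime $\mathfrak p$ is isotropic. Then it has a proper parabolic subgroup or a central $\mathbb{G}_m$. Either one extends over the valuation ring $A/\mathfrak p$: the first because the scheme of parabolic subgroups is proper, the second because $A/\mathfrak p$ is normal. This contradicts the hypothesis. For the second assertion, apply the first to a constant group over a valuation ring of $F(t_1,\dots,t_n)$ that contains the field $F$ and has residue field $F$.

(b) We use two theorems of Guo \cite[Theorem 1.3 and Proposition 1.6]{Guo}. First, a generically trivial torsor under a reductive group over a valuation ring is trivial. So we may assume $Y=H$. Second, an anisotropic reductive group over a Henselian valuation ring has the same points over the ring and over its fraction field. Apply this to the henselization $A^h$, and use $A^h\cap\Frac A=A$.
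\end{proof}

Let $G$ have constant rank, with torus $S$, and put $H=Z_G(S)/S$. The torus $S$ is maximal split in a fiber of $G$ exactly when the corresponding fiber of $H$ is anisotropic. By Lemma \ref{lem-aniso}(a), $G$ therefore has constant rank, with the same $S$, over every ring between $\O$ and $K$.

\subsection{Comparison with the usual buildings}\label{sec-compare}
Definition \ref{def-main} rests on a known principle: every point of a building becomes a translate of the origin over a large valued extension (see \cite{RTW}).

First let $G=\GL_r$. Homomorphisms from split tori can be diagonalized over $\O_m$. So every point of $\B_m(G)$ has the form $g\,\mathrm{diag}(z^{-a_1},\dots,z^{-a_r})G(L_m)$. Let $b_1,\dots,b_r$ be the columns of $g$, and attach to this point the level $m$ additive norm
\[
v\Big(\sum c_ib_i\Big)=\min_{c_i\neq0}\big(m(\val c_i)+a_i\big).
\]
Take a second point, with $b'_j=\sum_ic_{ij}b_i$. The matrix $(c_{ij}z^{a_i-a'_j})$ has entries in $L_m$ exactly when $v(b_j')\geq a'_j$ for all $j$, that is, when $v\geq v'$. By symmetry, the two cosets agree exactly when $v=v'$. Thus $\B_m(\GL_r)$ is the set of level $m$ additive norms adapted to some basis. In Corollary \ref{cor-C}, as in \cite{KMT}, a map is integral graded piecewise linear if on each cone it is given by one basis and by $a_i=\langle u_i,x\rangle$ with $u_i\in M$.

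Now let $G$ be reductive of constant rank. The \emph{apartment} $\widetilde A(S)$ consists of the cosets $z^{-a}G(L_m)$, for $a\in X_*(S)\otimes\Lambda$ and all levels $m$. Each such coset determines $a$. Maximal split tori over the local ring $\O_m$ are conjugate \cite[XXVI, 6.16]{SGA3}. Hence $\B(G)$ is the union of the apartments $g\widetilde A(S)$ with $g\in G(K)$.

\begin{remark}
The following identifications, for $\Gamma\ne0$, are not used in the proofs.

(1) Let $G$ be split, and let $\Lambda$ be $\R$ or the Hahn group used in \cite{HIL}. The building of \cite{BT,HIL}, in its extended form, is a quotient of $G(K)\times(X_*(S)\otimes\Lambda)$. The relations come from the action of the normalizer of $S$, and from the rule that a root element $x_\alpha(c)$ fixes $a$ when $\val c+\langle\alpha,a\rangle\geq0$. The map $(g,a)\mapsto gz^{-a}G(L_1)$ respects these relations. It is onto $\B_1(G)$ and is injective on each apartment. Since any two points lie in a common apartment, it is a bijection.

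(2) Let $\O$ be Henselian, $\Lambda=\R$ and $G$ reductive. Cornut \cite[\S6.4]{Cor} identifies the extended building of $G_K$ with the systems of norms that the points $gz^{-a}$ define on the representations of $G$. Equality of cosets can be tested in a faithful representation, so this set is $\B_1(G)$.
\end{remark}

\section{Toric principal bundles over a valuation ring}

\subsection{Local equivariant triviality}
Let $P$ be a toric $G$-bundle over a toric ring $R$. A homomorphism $\varphi:T\to G$ over $R_0$ defines the \emph{twisted action} $t*q=t\cdot q\,\varphi(t)^{-1}$ on $P$. A \emph{$\varphi$-section} is a section that is equivariant for the twisted action. It is the same as an isomorphism of $P$ with the bundle $P_\varphi=\Spec R\times G$, where $T$ acts on $G$ through $\varphi$. We call $P$ \emph{equivariantly trivial} if it has a $\varphi$-section for some $\varphi$.

Throughout this subsection we replace $\O$ by $R_0$, so that $R_0=\O$. Lifting results of the following kind are known for Henselian pairs of stacks; see Wedhorn \cite{Wed}. We include a direct proof.

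\begin{lemma}\label{lem-hensel}
Let $\O$ be Henselian, and let $Y\to\Spec R$ be smooth, affine and $T$-equivariant. Then every equivariant section over the closed orbit lifts to an equivariant section over $R$.
\end{lemma}

\begin{proof}
By finite presentation, $Y$ comes from a smooth graded algebra $B$ over an $\O$-subalgebra $R^1\subset R$ generated by finitely many monomials. We enlarge $R^1$ so that it contains invertible monomials whose degrees generate $M_R$, together with their inverses. Then $\M=\M_R\cap R^1$ is its unique maximal graded ideal, and $R^1/\M=R/\M_R$. By Dickson's lemma, each $R^1_u$ is finitely generated over $R^1_0=\O$, and so is free of rank at most one. We must lift a graded $R^1$-algebra map $B\to R^1/\M$ to $R^1$.

Graded $R^1$-algebra maps from $B$ lift along graded surjections with square-zero kernel. To see this, choose any lift $\psi$, and let $\psi_0$ be its degree-preserving part. The difference $\psi-\psi_0$ takes values in the kernel. Comparing degrees in $\psi(bb')=\psi(b)\psi(b')$ then shows that $\psi_0$ is multiplicative.

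Put $\bar R=R^1\otimes_\O k$. The given map lifts compatibly to all the rings $\bar R/\M^n\bar R$. Krull's intersection theorem and the graded Nakayama lemma give $\bigcap_n\M^n\bar R=0$. Each $\bar R_u$ is finite dimensional, so $(\M^n\bar R)_u=0$ for large $n$. The lifts therefore define a graded map $B\to\bar R$.

Finally, consider the functor that sends an $\O$-algebra $A$ to the set of graded $R^1$-algebra maps $B\to R^1\otimes_\O A$. It is an affine $\O$-scheme of finite presentation, since the $R^1_u$ are finite free. It is smooth by the lifting property above. We have constructed a $k$-point of it, and this lifts to an $\O$-point because $\O$ is Henselian.
\end{proof}

\begin{proposition}\label{prop-strict}
Let $\O$ be strictly Henselian with residue characteristic exponent $p$, and let $G$ be smooth and affine. If $M/M_R$ has no torsion of order prime to $p$, then every toric $G$-bundle $P$ over $R$ is equivariantly trivial.
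\end{proposition}

\begin{proof}
The closed orbit is $T_k/D$, and $D$ is connected by hypothesis. Since $k$ is separably closed, the fiber of $P$ over the origin of this orbit has a $k$-point $q$. Define $\psi:D\to G_k$ by $d\cdot q=q\psi(d)$.

The centralizer of $\psi$ is smooth \cite[XI, 5.3]{SGA3}. Its identity component $G'$ contains $\psi(D)$ as a central subgroup. Let $S'$ be a maximal torus of $G'$; it is split. The group $Z_{G'}(S')/S'$ is unipotent, so $\psi(D)\subset S'$. The map $X^*(S')\to M/M_R$ lifts to $M$, and hence $\psi$ extends to $T_k\to S'$. By smoothness of $\underline{\Hom}(T,G)$, this extension lifts to $\varphi:T\to G$ over $\O$.

Under the twisted action, $D$ fixes $q$. So the orbit of $q$ is a $\varphi$-section over the closed orbit. Now apply Lemma \ref{lem-hensel}.
\end{proof}

We turn to rings that need not be Henselian.

\begin{lemma}\label{lem-unip}
Let $G$ be reductive, and let $Q$ be a parabolic subgroup with unipotent radical $U$. Let $\varphi:T\to Q$ be a homomorphism. Every section of $P/U$ that is equivariant for the twisted action lifts to a $\varphi$-section of $P$.
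\end{lemma}

\begin{proof}
The group $U$ has a finite filtration by normal subgroups of $Q$ whose quotients are vector groups with linear $Q$-action \cite[XXVI, 2.1]{SGA3}. At each stage we need an equivariant section of an equivariant torsor under an equivariant vector bundle $F$. Such a torsor is given by an extension $0\to F\to F'\to R\to0$ of graded modules. A lift of $1$ in degree zero gives the section.
\end{proof}

\begin{theorem}\label{th-local}
Let $G$ be reductive of constant rank, with torus $S$. Every framed toric $G$-bundle $(P,p_0)$ over a toric ring $R$ has a $\varphi$-section for some $\varphi:T\to S$.
\end{theorem}

\begin{proof}
Choose $V\supset R$ as in Lemma \ref{lem-overring}(a).

\textbf{Step 1: a $\varphi$-section over $V$.} This step is an equivariant form of the usual reduction to the anisotropic kernel (compare \cite{Guo}). Let $Q=Z_G(S)\ltimes U$ be a parabolic subgroup with Levi factor $Z_G(S)$. The framing gives the equivariant section $t\mapsto t\cdot p_0$ over $T_K$.

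We first extend its image in $P/Q$ over $V$. A power of the anticanonical bundle embeds $G/Q$ equivariantly in the space of lines of a finite free representation $W$. The graded $V$-module $P\times^GW$ has a homogeneous basis. In this basis, our section over $T_K$ is a line spanned by a homogeneous vector, whose nonzero coordinates are monomials. Dividing by a coordinate of least valuation gives a unimodular homogeneous vector over $V$. By density, the line it spans is a section of $P/Q$. We obtain a toric $Q$-bundle $P_Q\subset P$ over $V$ that contains $p_0$.

The quotient $P_Q/SU$ is a torsor under $H=Z_G(S)/S$, and it has a section over $T_K$. Let $A\subset K(M)$ be the valuation ring attached to $V$. Its residue field is a rational function field over $k$. By Lemma \ref{lem-aniso}, the section is defined over $A$. Since the torsor is affine, the section is defined over $A\cap K[M]=V$.

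The preimage of this section in $P_Q/U$ is a toric $S$-bundle. Its associated line bundles have homogeneous generators, so it has a $\varphi$-section for some $\varphi:T\to S$. Lemma \ref{lem-unip} now gives a $\varphi$-section of $P$ over $V$.

\textbf{Step 2: a chain from $V$ to $R$.} Let $u_1,\dots,u_d\in M$ be the weights of $T$ on $\operatorname{Lie}G$ through $\varphi$. By Lemma \ref{lem-overring}(b), choose valuative rings $V^j\supset R$ with $V^j_{u_j}=R_{u_j}$. Consider the chain of toric rings
\[
V\supset V\cap V^1\supset\dots\supset V\cap V^1\cap\dots\cap V^d\supset R.
\]
They all have degree zero part $\O$ and the same closed orbit. Let $R'\supset R''$ be consecutive terms, and put $J=\{i\mid R'_{u_i}\ne R''_{u_i}\}$. We claim that some $\nu\in N$ satisfies $\langle u_i,\nu\rangle>0$ for all $i\in J$.

At the last step of the chain $J$ is empty, and we take $\nu=0$. Otherwise $R''=R'\cap V^j$ for some $j$. For $i\in J$, choose a monomial $f_i\in R'_{u_i}\setminus V^j$. Suppose $\sum_{i\in J}n_iu_i=0$ with integers $n_i\geq0$, not all zero. Then $\prod f_i^{n_i}$ lies in $R'_0=\O\subset V^j$. This is impossible, because every $f_i$ has negative value for the valuation of $V^j$. Gordan's theorem of the alternative now gives $\nu$.

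\textbf{Step 3: moving down the chain.} Given a $\varphi$-section $s$ over $R'$, we construct one over $R''$. Let $\lambda=\varphi\circ\nu$. Let $Q_\lambda\subset G$ be its parabolic subgroup, with unipotent radical $U_\lambda$. Both are defined over $\O$.

By Lemma \ref{lem-hensel}, there is a $\varphi$-section $s_1$ over $R''\otimes\O^{\sh}$ that agrees with $s$ on the closed orbit. Write $s_1=sh$ with $h\in G(R'\otimes\O^{\sh})$. The map $h$ is equivariant for conjugation through $\varphi$, and it equals $1$ on the closed orbit.

Over $\O^{\sh}$, choose a split maximal torus $S'\supset S$ and a positive system containing the roots of $U_\lambda$. The corresponding big cell is open in $G$ and stable under conjugation by $S'$. Its preimage under $h$ is invariant and contains the closed orbit, so $h$ takes values in the big cell. The positive root groups may be multiplied in any order \cite[Theorem 5.1.13]{Con}, and we put those of $U_\lambda$ first:
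\[
h=\prod_{\alpha>0}x_\alpha(c_\alpha)\cdot h_0\cdot\prod_{\alpha<0}x_\alpha(c_\alpha).
\]
By equivariance, $h_0\in S'(\O^{\sh})$, and $c_\alpha$ is homogeneous of degree $\alpha\circ\varphi$. If $\langle\alpha,\lambda\rangle\leq0$, then $R'$ and $R''$ agree in this degree, by the choice of $\nu$. Hence $h=h_1h_2$ with
\[
h_1\in U_\lambda(R'\otimes\O^{\sh}),\qquad h_2\in G(R''\otimes\O^{\sh}).
\]

Since $sh_1=s_1h_2^{-1}$, the image of $s$ in $P/U_\lambda$ extends over $R''\otimes\O^{\sh}$. The quotient $P/U_\lambda$ is a separated scheme, being affine over the projective scheme $P/Q_\lambda$. The two pullbacks of the extension to $R''\otimes\O^{\sh}\otimes\O^{\sh}$ therefore agree, by density. So the extension descends to a section over $R''$. It is equivariant for the twisted action, again by density. Lemma \ref{lem-unip} lifts it to a $\varphi$-section of $P$ over $R''$. After finitely many steps we reach $R$.
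\end{proof}

\subsection{Graded piecewise linear maps}
Let $G$ be smooth and affine, and let $P$ be a toric bundle with $E=P_{x_0}$. The action identifies $P|_{T_K}$ with $T_K\times E$. We say that a $\varphi$-section $s$ passes \emph{through} $e=s(x_0)$. Over $T_K$ it is then given by $s(t)=t\cdot e\varphi(t)^{-1}$.

\begin{lemma}\label{lem-compare}
Let $P,P'$ be toric bundles over $V_y$ (respectively $R_\sigma$) with the same fiber $E$ at $x_0$. Suppose they have a $\varphi$-section through $e$ and a $\varphi'$-section through $e'$. Then the identity of $T_K\times E$ extends to an isomorphism $P\cong P'$ if and only if $[e,\varphi]$ and $[e',\varphi']$ agree at $y$ (respectively on $\sigma$).
\end{lemma}

\begin{proof}
Write $e'=eg$. Over $T_K$ the two sections satisfy $s'(t)=s(t)\,\varphi(t)g\varphi'(t)^{-1}$. Apply Lemma \ref{lem-key}(b) and \eqref{eq-intersect}.
\end{proof}

\begin{proposition}\label{prop-dictionary}
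The groupoid of toric bundles on $\X_\Sigma$ that are equivariantly trivial on every $\U_\sigma$ is equivalent to the groupoid of pairs $(E,\Phi)$, where $\Phi:|\Sigma|\to\B(E)$ is an integral graded piecewise linear map.
\end{proposition}

\begin{proof}
Given $P$, choose on each $\U_\sigma$ a $\varphi_\sigma$-section through some $e_\sigma$, and set $\Phi=[e_\sigma,\varphi_\sigma]$ on $\sigma$. By Lemma \ref{lem-compare}, this does not depend on the choices and is consistent on common faces. The same lemma shows that an isomorphism of fibers at $x_0$ extends to the bundles exactly when it respects the maps. The extension is unique by density.

Conversely, given $\Phi$, take $P_{\varphi_\sigma}$ on $\U_\sigma$ and identify its fiber at $x_0$ with $E$ by means of $e_\sigma$. Lemma \ref{lem-compare} provides gluing isomorphisms. They satisfy the cocycle condition by density.
\end{proof}

\subsection{Main theorems}

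\begin{proof}[Proof of Theorem \ref{th-A}]
(a) By Section \ref{sec-rank}, $G$ has constant rank over each $\O_\sigma$. By Theorem \ref{th-local}, every framed toric bundle is therefore equivariantly trivial on every chart. A framing identifies $E$ with $G_K$, so Proposition \ref{prop-dictionary} gives the bijection. A $\varphi_\sigma$-section restricts to one on the generic fiber, through the same point. This proves the last assertion.

(b) Choose $T$ and an isomorphism $\bar\varphi$ of $T_k$ onto a maximal split torus of $G_k$. The ring $\O$ is not a field. So $k$ is the filtered colimit of the rings $\O/a\O$, for nonzero $a$ in the maximal ideal, and $\bar\varphi$ lifts to one of them. Since $\underline{\Hom}(T,G)$ is smooth, it lifts further to a homomorphism $\varphi$ over an \'etale $\O$-algebra $\O'$ with $\O'/a\O'=\O/a\O$ \cite[Tag 07M7]{Stacks}.

Fix a basis of $M$, and let $\sigma$ be the cone $0\le x_i\le m(\val a)$. Then $R_\sigma[1/a]=\O[1/a][M]$, and the closed orbit is a $T$-fixed $k$-point. Take $P_\varphi$ over $R_\sigma\otimes\O'$ and the trivial toric bundle over $R_\sigma[1/a]$. They are isomorphic over $\O'[1/a]$, since both are toric bundles on $T$ with trivial fiber at the identity. The schemes $\Spec\O'$ and $\Spec\O[1/a]$ form an elementary Nisnevich cover. So the two bundles glue to a toric bundle $P$ on $\U_\sigma$, which has a framing.

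The torus acts through $\bar\varphi$ on the fiber of $P$ at the fixed point. If $P$ arose from a piecewise linear map, then $P\cong P_\psi$ for some $\psi:T\to G$ over $\O$, and $\psi_k$ would be conjugate to $\bar\varphi$. By Section \ref{sec-rank}, $\psi$ would be a closed immersion. Then $G$ would have constant rank.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-C}]
Theorem \ref{th-A}(a) for $\GL_r$ and Section \ref{sec-compare} account for the objects. An equivariant morphism over $T_K$ is a linear map $F:W\to W'$. On a cone $\sigma$, let the two maps be given by $(b_j,u_j)$ and $(b'_i,u'_i)$, and write $Fb_j=\sum_ic_{ij}b'_i$. In the corresponding trivializations the morphism has matrix $(c_{ij}\chi^{u'_i-u_j})$. Its entries lie in $R_\sigma$ exactly when $\Phi(y)(b_j)\le\Phi'(y)(Fb_j)$ for all $j$ and all $y\in\sigma$. Since $\Phi(y)$ is adapted to the basis $(b_j)$, this is equivalent to the inequality for all $w$.
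\end{proof}

We now prepare for Theorem \ref{th-B}. A superscript $s$ marks objects formed over $K^s$. Fix a cone $\sigma$, and put
\[
R=R_\sigma,\qquad R'=R_\sigma^s\cap K'_\sigma[M],\qquad R''=R^s_\sigma\cap K_\sigma[M].
\]
Let $A=\O_\sigma$, $A'$ and $A''$ be their degree zero parts. Then $A'$ is the strict henselization of $A$, and $A''$ is strictly Henselian. Since $A$ and $A'$ have the same value group, $R'=R\otimes_AA'$. Condition (ii) of the theorem says that $e_\sigma\in E(K_\sigma)$ and that $\varphi_\sigma$ is defined over $A''$.

\begin{lemma}\label{lem-kummer}
The extension $K_\sigma/K'_\sigma$ is finite Galois, and its group $\Theta$ has order prime to $p$. The map $\Spec R''\to\Spec R'$ is a $\Theta$-torsor. The group $M/M_{R''}$ has no torsion of order prime to $p$.
\end{lemma}

\begin{proof}
The field $K_\sigma$ is generated by elements $b$ such that, for some $u$, a prime-to-$p$ power of $b\chi^u$ is a unit of $R$. The class of $u$ in $M/M_R$ is then torsion. If two generators have the same class, their ratio is an element of $K$ times a prime-to-$p$ root of a unit of $A$, and so lies in $K'_\sigma$. Thus finitely many generators suffice. Since $K'_\sigma$ contains the roots of unity of order prime to $p$, Kummer theory gives the first assertion.

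We have $(R'')^\Theta=R'$. If $\theta\ne1$, then $\theta b=\zeta b$ for some generator $b$ and some root of unity $\zeta\neq1$ of order prime to $p$. So $\theta(b\chi^u)-b\chi^u=(\zeta-1)b\chi^u$ is a unit of $R''$. Hence $\Theta$ acts freely, which gives the second assertion.

Finally, let $c\chi^{qu}$ be a unit of $R''$, with $q$ prime to $p$. The ramification index of $A''$ over $A'$ divides $\delta=|\Theta|$. So $c^\delta$ is the product of some $a\in K^\times$ and a unit of $A''$. Then $a\chi^{\delta qu}$ is a unit of $R$. It follows that $a^{1/(\delta q)}\in K_\sigma$ and that $a^{1/(\delta q)}\chi^u$ is a unit of $R''$. Thus $u\in M_{R''}$.
\end{proof}

We use two facts about the algebraic extension $K^s/K$. The rings between $\O^s$ and $K^s$ correspond bijectively, by intersection with $K$, to those between $\O$ and $K$. Also, a Galois automorphism that preserves one of these rings acts trivially on its value group, and so preserves every larger one. Both facts hold because the value group of $K^s$ is torsion over $\Gamma$.

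\begin{proof}[Proof of Theorem \ref{th-B}]
\textbf{Step 1: the functor.} Let $P$ be a toric bundle, with $E=P_{x_0}$. By Lemma \ref{lem-kummer} and Proposition \ref{prop-strict}, it is equivariantly trivial over the ring $R''$ of each cone. Proposition \ref{prop-dictionary}, applied over $K^s$, gives a map $\Phi$ that satisfies (ii).

Let $y=(x,m)\in\sigma$ and $\theta\in\Gal_m$. Then $\theta$ is an automorphism of $V_y^s$ over $R_\sigma$. It carries a $\varphi$-section through $e$ to a $\theta\varphi$-section through $\theta e$. Lemma \ref{lem-compare} gives $\theta\Phi(y)=\Phi(y)$, which is (i).

\textbf{Step 2: full faithfulness.} An isomorphism $E\to E'$ gives a $K[M]$-point of the affine $R_\sigma$-scheme $\operatorname{Isom}(P,P')$. Since $R_\sigma=R^s_\sigma\cap K[M]$, this point is defined over $R_\sigma$ if and only if it is defined over $R^s_\sigma$. By Lemma \ref{lem-compare}, this holds for all $\sigma$ exactly when the isomorphism carries $\Phi$ to $\Phi'$.

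\textbf{Step 3: descent from $R''$ to $R'$.} Let $(E,\Phi)$ satisfy (i) and (ii). By Step 2, it suffices to construct the bundle on a single chart, since the resulting bundles then glue. Write $\Phi=[e,\varphi]$ on $\sigma$, with $(e,\varphi)$ as in (ii). Let $P''$ be the bundle $P_\varphi$ over $R''$, with its fiber identified with $E_{K_\sigma}$ by means of $e$.

Every $\theta\in\Gal(K^s/K'_\sigma)$ preserves $\O_\sigma^s$, and so lies in $\Gal_m$ for all $(x,m)\in\sigma$. By (i), we have $[\theta e,\theta\varphi]=[e,\varphi]$ on $\sigma$. By Lemma \ref{lem-compare}, the action of $\Theta$ on $(T\times E)_{K_\sigma}$ extends to $P''$. By Lemma \ref{lem-kummer}, $P''$ descends to a toric bundle $P'$ over $R'$, with fiber $E_{K'_\sigma}$.

\textbf{Step 4: descent from $R'$ to $R$.} Put $A_2=A'\otimes_AA'$. Over $K[M]\otimes_AA_2$, the two pullbacks of $P'$ are both identified with $T\times E$. Let $\iota$ be the resulting isomorphism between them. We must show that $\iota$ is defined over $R\otimes_AA_2$. By density it is then an equivariant descent datum, and faithfully flat descent produces the required bundle.

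Since the scheme of isomorphisms is affine, we may check this over $R\otimes_AB$, for each local ring $B$ of $A_2$. The algebra $A_2$ is a filtered colimit of \'etale $A$-algebras. So $B$ is a valuation ring with the same value group as $B\cap K$, and $\Frac B$ is separable algebraic over $K$ \cite[Section 0ASF]{Stacks}.

Embed $\Frac B$ in $K^s$ so that the first map $A'\to B$ is the inclusion. The second map is then the restriction of some $\theta\in\Gal(K^s/K)$. Let $B^s$ be a valuation ring of $K^s$ that extends $B$. Both $B^s$ and $\theta^{-1}B^s$ contain $A'$. They therefore contain its integral closure in $K^s$, which is $\O^s_\sigma$ because $A'$ is Henselian. They also have the same intersection with $K$. Hence $\theta B^s=B^s$.

Let $\Gamma_0=\val((B\cap K)^\times)$, and take $y=(x,m)\in\sigma$ with $m(\Gamma_0)=0$. Then $\O_m^s\supset B^s$, so $\theta\in\Gal_m$ and $R\otimes_AB\subset V_y^s$. Over $V^s_y$, the first pullback of $P'$ has a $\varphi$-section through $e$. The second has a $\theta\varphi$-section through $\theta e$. By (i) and Lemma \ref{lem-compare}, $\iota$ is defined over $V^s_y$. It remains to prove that
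\[
(\Frac B)[M]\ \cap\bigcap_{(x,m)\in\sigma,\ m(\Gamma_0)=0}V^s_{(x,m)}\ \subset\ R\otimes_AB.
\]
The left side is spanned by monomials. Up to a unit of $B$, each of these has its coefficient in $K$. By Lemma \ref{lem-farkas}, such a monomial lies in $R$ after multiplication by a unit of $B\cap K$. This proves the inclusion and the theorem.
\end{proof}

\begin{example}\label{ex-quat}
Let $K=\mathbb{C}((a_1))((a_2))$ with its rank two valuation. Then $\O$ is strictly Henselian, with residue field $\mathbb{C}$. Let $M=\Z^2$, and let $\sigma$ be given by $2x_i=m(\val a_i)$ for $i=1,2$. Here $K'_\sigma=K$ and $K_\sigma=K(\sqrt{a_1},\sqrt{a_2})$.

The units $\chi_i^2/a_i$ define an equivariant map $\U_\sigma\to T/\mu_2^2$. Pull back the $\mu_2^2$-torsor $T\to T/\mu_2^2$, and extend its structure group along the Klein four-group $\mu_2^2\subset\operatorname{PGL}_2$. This is the standard loop torsor construction (see \cite{GP}). We obtain a toric $\operatorname{PGL}_2$-bundle whose fiber at $x_0$ corresponds to the quaternion division algebra $(a_1,a_2)$. Thus $E(K'_\sigma)=\emptyset$. So the roots in the definition of $K_\sigma$ are needed, and Theorem \ref{th-local} fails without a framing, even for a split group over a strictly Henselian ring.
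\end{example}

\section{Equivariant splitting of toric principal bundles}\label{sec-split}

Let $G$ be reductive of constant rank, with torus $S$. A toric bundle \emph{splits equivariantly} if it is induced from a toric $S$-bundle. The next criterion extends the one in \cite[Section 5]{KMT}. For the case of a field, see \cite{KM,HK}.

\begin{theorem}
A framed toric $G$-bundle $(P,p_0)$ on $\X_\Sigma$ splits equivariantly if and only if the image of its map $\Phi$ lies in a single apartment $g\widetilde A(S)$.
\end{theorem}

\begin{proof}
Suppose $P$ is induced from a toric $S$-bundle. By Hilbert's Theorem 90, the fiber of that bundle at $x_0$ contains a $K$-point $p_0g$. Theorem \ref{th-local} for $S$ shows that $\Phi=[gs_\sigma,\varphi_\sigma]$ on $\sigma$, with $s_\sigma\in S(K)$ and $\varphi_\sigma:T\to S$. For $c\in K^\times$, the element $cz^{-m(\val c)}$ is a unit of $L_m$. Hence $S(K)$ preserves $\widetilde A(S)$, and $\Phi$ takes values in $g\widetilde A(S)$.

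Conversely, after changing the framing, suppose that $\Phi$ takes values in $\widetilde A(S)$. We show that the equivariant section $t\mapsto t\cdot p_0S$ of $P/S$ extends over each $\U_\sigma$. Write $\Phi=[g,\varphi]$ on $\sigma$. In the corresponding trivialization, the section is the $K[M]$-point $\varphi(t)g^{-1}S$ of $G/S$. This quotient is affine \cite[VIII, 5.1]{SGA3}.

For $y=(x,m)\in\sigma$, the hypothesis gives $\varphi(z^x)g^{-1}\in G(L_m)S(L)$. By Lemma \ref{lem-key}(a), the section is defined over $V_y$. By \eqref{eq-intersect}, it is defined over $R_\sigma$. These extensions glue by density, and they give an equivariant reduction of $P$ to $S$.
\end{proof}

\end{document}
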